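\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Joint density of a stable process and its supremum]{Joint density of a stable process and its supremum: a short proof of regularity and upper bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gonz\'alez C\'azares, Kohatsu-Higa and Mijatovi\'c proved that a stable process and its supremum have a smooth joint density, and bounded all its derivatives up to an arbitrarily small loss in the exponents. We give a short proof of their theorem. Starting from the Wiener--Hopf factorisation, we use Hankel's formula for $1/\Gamma$ to write the density as an absolutely convergent contour integral. The integral is holomorphic in the space variables, so a single estimate controls every derivative. The argument covers all parameters at once, shows that the density is real analytic, and removes the loss in the exponents.
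\end{abstract}

\maketitle

\section{Introduction}

Consider a strictly stable L\'evy process $(X_t)_{t\ge0}$ of index $\alpha\in(0,2)$ whose paths are not monotone, so that
\begin{equation}\label{eq:rho}
\rho:=\p(X_1>0)\in(0,1)\cap[1-1/\alpha,1/\alpha].
\end{equation}
For $T>0$, put $\ov X_T:=\sup_{t\le T}X_t$. The main theorem of Gonz\'alez C\'azares, Kohatsu-Higa and Mijatovi\'c~\cite{GKM} says that $(X_T,\ov X_T)$ has a smooth density on $\O:=\{(x,y)\in\R^2:y>\max\{x,0\}\}$. It also bounds each derivative of this density throughout $\O$, in terms of an arbitrary exponent $\alpha'<\alpha$. The aim of this note is to prove that theorem simply. The proof also gives the endpoint $\alpha'=\alpha$; see Theorem~\ref{thm:main}.

The argument in~\cite{GKM} approximates the vector by means of the concave majorant and the Chambers--Mallows--Stuck representation. It integrates by parts at each level of the approximation and sums over the levels. This calls for delicate estimates of positive, negative and mixed moments, and for a separate treatment of $\alpha=1$.

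Our route is analytic. At an independent exponential time, the supremum and the reflected process are independent, and their Laplace transforms are known. To obtain the density at a fixed time, one must undo two Laplace transforms in space and one in time. By self-similarity, each of the three multiplies the Mellin transform by a gamma function, and Hankel's formula divides this function out. The division is possible if the Laplace transforms extend holomorphically to a sector of half-angle greater than $\frac\pi2(1+\frac1\alpha)$, and a direct computation shows that they do. The spare angle makes the density holomorphic in a sector too, and Cauchy's inequalities then bound its derivatives. Apart from the elementary properties of stable laws, the only probabilistic input is the Wiener--Hopf factorisation.

The individual tools have a long history. The law of $\ov X_T$ was studied by Darling~\cite{Darling}, Heyde~\cite{Heyde}, Bingham~\cite{Bingham} and Doney~\cite{Doney}. The asymptotics of its density are due to Doney and Savov~\cite{DS}, and its smoothness is also known; see~\cite{Kuz,PS}. Kuznetsov~\cite{Kuz} continued the Wiener--Hopf factors analytically, expressed them through the double gamma function, and used the Mellin transform to pass from an exponential time to a fixed time. Our formula~\eqref{eq:inversion} is a version of the representation in~\cite[Prop.~1 \& Thm~1(iii)]{Kuz}, which we derive directly from Zolotarev's moment formula~\cite{Zol}.

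For the joint law, Chaumont~\cite{Cha} gave a formula in terms of entrance laws of excursions, which were analysed in~\cite{KP,CM}. The work closest to ours is by Kuznetsov and Kwa\'snicki~\cite[\S2.1]{KK}. On the way to a spectral expansion of the killed semigroup, they write the joint density of the process and its infimum as an inverse Laplace transform in time and deform the path into a Hankel contour, using the double sine function. Boyarchenko and Levendorski\u{\i}~\cite{BL} compute the joint distribution function numerically from triple integrals over deformed contours. Deducing bounds on derivatives from holomorphy in a sector is standard in the theory of analytic semigroups. Our contribution is the representation in Theorem~\ref{thm:rep}, from which the bounds of~\cite{GKM} can be read off. We use no result from the papers just discussed, and no special function beyond $\Gamma$.

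\subsection{Organisation}
Section~\ref{sec:main} states the theorem and two consequences. Section~\ref{sec:tools} formulates the one estimate we need, Proposition~\ref{prop:g}, and derives the contour integral from it. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof} and Proposition~\ref{prop:g} in Section~\ref{sec:tech}. Section~\ref{sec:final} comments on sharpness. For completeness, Appendix~\ref{app} recalls the proof of Zolotarev's formula.

\section{Main result and applications}\label{sec:main}

The following statement contains~\cite[Thm~1]{GKM}, which asserts smoothness and the bound for each $\alpha'<\alpha$.

\begin{thm}\label{thm:main}
The vector $(X_T,\ov X_T)$ has a density that is real analytic, hence infinitely differentiable, on $\O$. Write $F(x,y):=\p(X_T\le x,\ov X_T\le y)$. Given integers $n,m\ge1$, there is a constant $C$ such that, for all $\alpha'\in[0,\alpha]$, $T>0$ and $(x,y)\in\O$,
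\begin{equation}\label{eq:main}
|\partial_x^n\partial_y^mF(x,y)|\le Cy^{-m}(y-x)^{1-n-m}(2y-x)^{m-1}\min_{i,j\in\{0,1\}}f^{ij}_{\alpha'}(x,y),
\end{equation}
where
\[
f^{ij}_{\alpha'}(x,y):=T^{\frac{\alpha'}{\alpha}(i(2-\rho)+j(1+\rho)-1)}(y-x)^{\alpha'(1-\rho)-i\alpha'(2-\rho)}y^{\alpha'\rho-j\alpha'(1+\rho)}.
\]
\end{thm}

As in~\cite{GKM}, it is convenient to work with the density $p_T$ of $(\ov X_T,\ov X_T-X_T)$. Set
\[
\rho_+:=\rho,\qquad\rho_-:=1-\rho,\qquad\omega_\pm(r):=\min\{r^{\alpha\rho_\pm},r^{-\alpha}\},\quad r>0.
\]
We shall show that, for all integers $j,k\ge0$ and all $T,a,b>0$,
\begin{equation}\label{eq:refl}
|\partial_a^j\partial_b^kp_T(a,b)|\le Ca^{-j-1}b^{-k-1}\,\omega_+(T^{-1/\alpha}a)\,\omega_-(T^{-1/\alpha}b).
\end{equation}
Here and below, $C$ may change from line to line. It depends only on the law of $X$ and on fixed parameters, such as the orders of differentiation.

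Integrating~\eqref{eq:refl} gives endpoint versions of two applications in~\cite[\S2]{GKM}. The first is already known, as explained there.

\begin{cor}
For $n\ge1$, $T>0$ and $(x,y)\in\O$,
\[
|\partial_y^n\p(\ov X_T\le y)|\le Cy^{-n}\min\{T^{-\rho}y^{\alpha\rho},Ty^{-\alpha}\},\qquad
\p(X_T\le x,\ov X_T>y)\le CT^2y^{-\alpha}(y-x)^{-\alpha}.
\]
\end{cor}

\begin{proof}
For the first bound, take $(j,k)=(n-1,0)$ in~\eqref{eq:refl} and integrate over $b>0$. For the second, take $j=k=0$ and integrate over $a>y$, $b>y-x$.
\end{proof}

\section{Tools: Wiener--Hopf factors and Hankel's formula}\label{sec:tools}

A linear change of time affects only the constants in our bounds. We may therefore use the standard normalisation
\begin{equation}\label{eq:cf}
\E[e^{i\xi X_1}]=\exp\big(-\xi^\alpha e^{-i\pi\alpha(\rho-1/2)}\big),\qquad\xi>0.
\end{equation}
We write $[x]^\pm:=\max\{\pm x,0\}$. The sector $\Sigma_\theta:=\{z:|\arg z|<\theta\}$ is taken on the Riemann surface of the logarithm. Thus $\theta$ may exceed $\pi$, arguments add under multiplication, and $z^s=e^{s\log z}$ is unambiguous.

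\subsection{The Wiener--Hopf factors}
Let $\tau$ be a unit-mean exponential variable independent of $X$, and put
\[
(X_+,X_-):=(\ov X_1,\ov X_1-X_1),\qquad(W_+,W_-):=(\ov X_\tau,\ov X_\tau-X_\tau).
\]
By self-similarity, $(W_+,W_-)$ has the law of $\tau^{1/\alpha}(X_+,X_-)$. The Wiener--Hopf factorisation (see~\cite[Ch.~VI, Thm~5]{Ber} or~\cite[Thm~6.15]{Kyp}) states that $W_+$ and $W_-$ are independent and that, for $z>0$,
\begin{equation}\label{eq:WH}
\phi_\pm(z):=\E[e^{-zW_\pm}]=e^{-L_\pm(z)},\qquad
L_\pm(z):=\int_0^\infty\E\big[1-e^{-z[X_r]^\pm}\big]e^{-r}\frac{dr}{r}.
\end{equation}

By~\eqref{eq:rho} we have $\rho_\pm<1$ and $\rho_\pm\le1/\alpha$. Hence $2\rho_\pm<1+1/\alpha$, that is,
\[
\theta_\pm:=\pi\big(1+\tfrac1\alpha-\rho_\pm\big)>\tfrac\pi2\big(1+\tfrac1\alpha\big).
\]
We fix, once and for all, an $\ve\in(0,\pi/2)$ such that
\begin{equation}\label{eq:theta}
\theta:=\big(\tfrac\pi2+2\ve\big)\big(1+\tfrac1\alpha\big)<\min\{\theta_+,\theta_-\}.
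\end{equation}

\begin{prop}\label{prop:g}
The variables $W_\pm$ are a.s.\ positive. The functions
\[
g_\pm(z):=z^2\phi_\pm''(z)=\E\big[(zW_\pm)^2e^{-zW_\pm}\big],\qquad z>0,
\]
extend holomorphically to $\Sigma_\theta$, where they satisfy
\[
|g_\pm(z)|\le C\min\{|z|^\alpha,|z|^{-\alpha\rho_\pm}\}=C\omega_\pm(1/|z|).
\]
\end{prop}

The proof is in Section~\ref{sec:tech}. We differentiate twice in order to remove the terms of order $1$ and $z$ in the expansion of $\phi_\pm$ at zero.

\subsection{A contour integral for the density}
Let $\gamma$ be the path that comes in from infinity along the ray $\arg u=-\frac\pi2-\ve$, follows the unit circle anticlockwise through $1$, and leaves along the ray $\arg u=\frac\pi2+\ve$. On $\gamma$ we have $|u|\ge1$, and $|e^u|$ decays exponentially in $|u|$. Hankel's formula reads
\begin{equation}\label{eq:Hankel}
\frac1{2\pi i}\int_\gamma e^uu^{-\sigma}du=\frac1{\Gamma(\sigma)},\qquad\sigma\in\mathbb{C}.
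\end{equation}

\begin{thm}\label{thm:rep}
The function
\begin{equation}\label{eq:h}
h(a,b):=\frac1{(2\pi i)^3}\int_{\gamma^3}g_+\Big(\frac{u}{aw^{1/\alpha}}\Big)\,g_-\Big(\frac{v}{bw^{1/\alpha}}\Big)\,e^{u+v+w}\,\frac{du\,dv\,dw}{u^2v^2w}
\end{equation}
is holomorphic on $\Sigma_\ve\times\Sigma_\ve$, where it satisfies
\begin{equation}\label{eq:hbound}
|h(a,b)|\le C\omega_+(|a|)\,\omega_-(|b|).
\end{equation}
The vector $(X_+,X_-)$ has density $p_1(a,b)=h(a,b)/(ab)$ on $(0,\infty)^2$.
\end{thm}

\begin{proof}
I) \emph{Holomorphy and the bound.} For $u,w\in\gamma$ and $a\in\Sigma_\ve$,
\[
\big|\arg\big(u/(aw^{1/\alpha})\big)\big|\le\big(\tfrac\pi2+\ve\big)\big(1+\tfrac1\alpha\big)+\ve<\theta,
\]
so the integrand is defined and holomorphic in $(a,b)$. The definition of $\omega_\pm$ gives
\begin{equation}\label{eq:omega}
\omega_\pm(\lambda r)\le\max\{\lambda,1/\lambda\}^\alpha\,\omega_\pm(r),\qquad\lambda,r>0.
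\end{equation}
As $|u|,|w|\ge1$, Proposition~\ref{prop:g} shows that the factor $g_+$ in~\eqref{eq:h} has modulus at most $C|u|^\alpha|w|\,\omega_+(|a|)$. The factor $g_-$ is bounded in the same way. Since $\alpha<2$, the whole integrand is dominated by
\begin{equation}\label{eq:dom}
C\omega_+(|a|)\,\omega_-(|b|)\,|we^{u+v+w}|,
\end{equation}
which is integrable over $\gamma^3$. This proves holomorphy and~\eqref{eq:hbound}.

II) \emph{Identification.} Let $s,t\in i\R$. For $c\in\Sigma_\theta$, we claim that
\begin{equation}\label{eq:Mg}
\int_0^\infty g_\pm(c/a)\,a^{s-1}da=c^s\,\Gamma(2-s)\,\E[W_\pm^s].
\end{equation}
For $c>0$, this follows by substituting $r=cW_\pm/a$ under the expectation that defines $g_\pm$. Both sides are holomorphic in $c\in\Sigma_\theta$, the left one by Proposition~\ref{prop:g}, so the claim holds throughout the sector.

Since $\int_0^\infty\omega_\pm(r)\,dr/r<\infty$, the bound~\eqref{eq:dom} justifies Fubini's theorem below. Apply~\eqref{eq:Mg} with $c=uw^{-1/\alpha}$ and $c=vw^{-1/\alpha}$, and then~\eqref{eq:Hankel} three times:
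\begin{align*}
&\int_0^\infty\!\!\int_0^\infty a^sb^t\,h(a,b)\,\frac{da\,db}{ab}\\
&\qquad=\frac{\Gamma(2-s)\Gamma(2-t)\,\E[W_+^s]\,\E[W_-^t]}{(2\pi i)^3}\int_{\gamma^3}u^{s-2}v^{t-2}w^{-1-(s+t)/\alpha}e^{u+v+w}\,du\,dv\,dw\\
&\qquad=\frac{\E[W_+^s]\,\E[W_-^t]}{\Gamma(1+(s+t)/\alpha)}.
\end{align*}
On the other hand, $X_\pm>0$ a.s.\ because $W_\pm>0$ a.s., and independence and self-similarity give
\[
\E[W_+^s]\,\E[W_-^t]=\E[W_+^sW_-^t]=\E[\tau^{(s+t)/\alpha}]\,\E[X_+^sX_-^t]=\Gamma\big(1+\tfrac{s+t}\alpha\big)\,\E[X_+^sX_-^t].
\]
So, in logarithmic coordinates, the finite complex measure $h(a,b)\,da\,db/(ab)$ and the law of $(X_+,X_-)$ have the same Fourier transform. They are therefore equal.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By Theorem~\ref{thm:rep}, $p_1$ extends holomorphically to $\Sigma_\ve\times\Sigma_\ve$. Put $\eta:=\frac12\sin\ve$. For $a,b>0$, the closed polydisc with centre $(a,b)$ and radii $(\eta a,\eta b)$ lies in this domain. On the polydisc, $|p_1|\le C\omega_+(a)\omega_-(b)/(ab)$ by~\eqref{eq:hbound} and~\eqref{eq:omega}. Cauchy's inequalities give
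\[
|\partial_a^j\partial_b^kp_1(a,b)|\le C\,\frac{j!\,k!}{(\eta a)^j(\eta b)^k}\,\frac{\omega_+(a)\,\omega_-(b)}{ab}.
\]
Since $p_T(a,b)=T^{-2/\alpha}p_1(T^{-1/\alpha}a,T^{-1/\alpha}b)$, this proves~\eqref{eq:refl}.

It remains to change variables, as in~\cite[\S4]{GKM}. The density of $(X_T,\ov X_T)$ is $p_T(y,y-x)$, which is real analytic on $\O$. The derivatives of $F$ exist there in the classical sense, because
\[
F(x,y)=\p(X_T\le x)-\int_0^\infty\!\!\int_0^\infty p_T(y+a,\,y-x+a+b)\,da\,db,
\]
where the first term is smooth by~\eqref{eq:cf} and the second by~\eqref{eq:refl} and dominated convergence. Thus
\[
\partial_x^n\partial_y^mF(x,y)=\big[(-\partial_b)^{n-1}(\partial_a+\partial_b)^{m-1}p_T\big](y,y-x).
\]
Let $M:=\omega_+(T^{-1/\alpha}y)\,\omega_-(T^{-1/\alpha}(y-x))$. The binomial theorem and~\eqref{eq:refl} yield
\[
|\partial_x^n\partial_y^mF(x,y)|\le CM\sum_{k=0}^{m-1}\binom{m-1}{k}y^{k-m}(y-x)^{-n-k}=CMy^{-m}(y-x)^{1-n-m}(2y-x)^{m-1}.
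\]
Multiplying out the two minima in $M$ shows that $M=\min_{i,j}f^{ij}_\alpha(x,y)$. Finally, $M\le1$, so for every $\alpha'\in[0,\alpha]$ we have $M\le M^{\alpha'/\alpha}=\min_{i,j}f^{ij}_{\alpha'}(x,y)$. This gives~\eqref{eq:main}.\qed

\section{Technical results: proof of Proposition~\ref{prop:g}}\label{sec:tech}

The process $-X$ satisfies~\eqref{eq:cf} with $\rho_-$ in place of $\rho$. By~\eqref{eq:WH}, it is therefore enough to treat the sign $+$, which we drop from $W$, $\phi$, $L$ and $g$. We use the gamma integral
\begin{equation}\label{eq:gamma}
\int_0^\infty(1-e^{-\lambda z})z^{-s-1}dz=\frac{\Gamma(1-s)}{s}\lambda^s,\qquad\Re\lambda\ge0,\quad0<\Re s<1,
\end{equation}
and Zolotarev's formula (see~\cite[Thm~2.6.3]{Zol} or Appendix~\ref{app})
\begin{equation}\label{eq:Zol}
\E\big[([X_1]^+)^s\big]=\frac{\sin(\pi\rho s)}{\sin(\pi s)}\,\frac{\Gamma(1-s/\alpha)}{\Gamma(1-s)},\qquad0<\Re s<\min\{1,\alpha\}.
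\end{equation}

I) \emph{Continuation.} Let $0<\Re s<\min\{1,\alpha\}$. Insert~\eqref{eq:WH}, integrate in $z$ using~\eqref{eq:gamma}, and recall that $X_r$ has the law of $r^{1/\alpha}X_1$. With~\eqref{eq:Zol} and the reflection formula for $\Gamma$, this gives
\[
\int_0^\infty L(z)z^{-s-1}dz=\frac{\Gamma(1-s)}{s}\,\Gamma(s/\alpha)\,\E\big[([X_1]^+)^s\big]=\frac{\pi\sin(\pi\rho s)}{s\sin(\pi s)\sin(\pi s/\alpha)}=:K(s).
\]
The integrand is non-negative for real $s$, which justifies Fubini's theorem for all $s$ in the strip.

The function $K$ is meromorphic, its poles are real, and $|K(s)|\le Ce^{-\theta_+|\Im s|}$ for $|\Im s|\ge1$. For $z\in\Sigma_\theta$ we have $|z^s|\le|z|^{\Re s}e^{\theta|\Im s|}$, and $\theta<\theta_+$. Consequently, if $P$ is a polynomial and $PK$ has no pole at $c\in\R$, then
\[
I_c[P](z):=\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}P(s)K(s)z^sds
\]
is holomorphic on $\Sigma_\theta$ and satisfies $|I_c[P](z)|\le C|z|^c$ there. The line of integration may be shifted, at the cost of the residues crossed.

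Since $\alpha/2<\min\{1,\alpha\}$ and $L$ is continuous, Mellin inversion gives, for $z>0$,
\begin{equation}\label{eq:inversion}
L=I_{\alpha/2}[1],\qquad zL'=I_{\alpha/2}[s],\qquad z^2L''=I_{\alpha/2}[s(s-1)].
\end{equation}
These formulae extend $L$ holomorphically to $\Sigma_\theta$, and with it
\begin{equation}\label{eq:gL}
g=\big((zL')^2-z^2L''\big)e^{-L}.
\end{equation}
All the estimates below are uniform in $z\in\Sigma_\theta$.

II) \emph{The case $|z|\le1$.} By~\eqref{eq:inversion}, $L=O(1)$ and $(zL')^2=O(|z|^\alpha)$. In the strip $0<\Re s<\min\{2,2\alpha\}$, the first factor of
\[
s(s-1)K(s)=\frac{s-1}{\sin(\pi s)}\cdot\frac{\pi\sin(\pi\rho s)}{\sin(\pi s/\alpha)}
\]
is holomorphic. The second is holomorphic except for at most a simple pole at $\alpha$. Let $A$ be the residue of the product at $\alpha$. Shifting the line to some $c\in(\alpha,\min\{2,2\alpha\})$ gives $z^2L''=-Az^\alpha+O(|z|^c)$. Hence $g=O(|z|^\alpha)$ by~\eqref{eq:gL}.

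III) \emph{The case $|z|\ge1$.} The only pole of $K$ in $|\Re s|\le\alpha/2$ is at $0$. As $K$ is even, $K(s)=\alpha\rho s^{-2}+O(1)$ near that point. Shifting the lines in~\eqref{eq:inversion} to $\Re s=-\alpha/2$ gives
\[
L=\alpha\rho\log z+O(|z|^{-\alpha/2}),\qquad zL'=\alpha\rho+O(|z|^{-\alpha/2}),\qquad z^2L''=-\alpha\rho+O(|z|^{-\alpha/2}).
\]
Hence $g=O(|z|^{-\alpha\rho})$ by~\eqref{eq:gL}. Moreover, $\p(W=0)=\lim_{z\to+\infty}e^{-L(z)}=0$.\qed

\section{Final remarks}\label{sec:final}

(i) If $X$ has jumps of both signs, the exponent $\alpha$ in~\eqref{eq:refl} cannot be increased. Indeed, put $c_\pm:=\Gamma(1+\alpha)\sin(\pi\alpha\rho_\pm)/\pi$, so that the L\'evy density of $X$ at $\pm r$ is $c_\pm r^{-1-\alpha}$. The residue in step~II of Section~\ref{sec:tech} is $A=\Gamma(2-\alpha)c_+$, and a small shift to the right in~\eqref{eq:inversion} shows that $(zL')^2=o(|z|^\alpha)$. Thus $z^{-\alpha}g_\pm(z)\to\Gamma(2-\alpha)c_\pm$ as $z\to0$. Dominated convergence in~\eqref{eq:h}, followed by~\eqref{eq:Hankel}, gives
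\[
(ab)^{1+\alpha}p_1(a,b)\to\tfrac12c_+c_-\qquad\text{as }a,b\to\infty.
\]
This is the contribution of one large upward jump followed by one large downward jump.

(ii) The bound is not attained at the origin. By step~III of Section~\ref{sec:tech}, $z^{\alpha\rho_\pm}g_\pm(z)$ has a finite limit as $z\to\infty$. So, as $a,b\to0$, the ratio $h(a,b)/(\omega_+(a)\omega_-(b))$ tends to a multiple of $\int_\gamma e^ww^{\rho_++\rho_--1}dw=\int_\gamma e^wdw=0$.

\appendix

\section{Moments of the stable law}\label{app}

We verify~\eqref{eq:Zol} in the normalisation~\eqref{eq:cf}. By analytic continuation, we may take $s\in(0,\min\{1,\alpha\})$ real. The moments $\mu_\pm:=\E[([X_1]^\pm)^s]$ are finite because $s<\alpha$. We evaluate
\[
s\int_0^\infty\E[1-e^{i\xi X_1}]\,\xi^{-s-1}d\xi
\]
in two ways. First apply~\eqref{eq:gamma} under the expectation, with $\lambda=-iX_1$. Then instead insert~\eqref{eq:cf}, substitute $z=\xi^\alpha$, and apply~\eqref{eq:gamma} with $s/\alpha$ in place of $s$ and $\lambda=e^{-i\pi\alpha(\rho-1/2)}$. This is allowed since $\alpha|\rho-\frac12|<\frac12$. The result is
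\[
\Gamma(1-s)\big(e^{-i\pi s/2}\mu_++e^{i\pi s/2}\mu_-\big)=\Gamma(1-s/\alpha)\,e^{-i\pi s(\rho-1/2)}.
\]
Multiplying by $e^{-i\pi s/2}$ and taking imaginary parts gives~\eqref{eq:Zol}.

\end{document}
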